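\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2cm,heightrounded=true,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Vacuum near horizon geometries of unbounded topology in six dimensions}
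\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vacuum near horizon geometry is a solution $(M,g,X)$ of the quasi-Einstein equation induced on a cross-section of a degenerate Killing horizon. When the cosmological constant vanishes, static solutions are Ricci-flat, and in six spacetime dimensions rotating solutions were known on only three simply connected manifolds. We show that the topology of rotating solutions is unbounded. For every $k$ in a set of integers of density one, and for every value of the cosmological constant including zero, the connected sum of $k$ copies of $\Sp^2\times\Sp^2$ carries a smooth rotating vacuum near horizon geometry whose only continuous symmetry is a single rotation. For these $k$, this determines the homeomorphism types of simply connected spin cross-sections of rotating solutions with second Betti number $2k$. The proof starts from an explicit solution containing a shell of dust on the Clifford torus, and replaces the dust by a lattice of small Riemannian Schwarzschild metrics. An appendix treats the perturbations of the Schwarzschild metric that enter the argument.
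\end{abstract}

\maketitle

\section{Introduction}

\noindent In four spacetime dimensions, the horizon of an asymptotically flat stationary black hole has spherical cross-sections. In higher dimensions the known obstructions are much weaker. A cross-section must be of positive Yamabe type \cite{GS}, and it must be cobordant to a sphere. In six dimensions the simply connected candidates are, up to homeomorphism, $\Sp^4$ and the connected sums of any number of copies of $\Sp^2\times\Sp^2$ or of $\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2$ (see \cite{HOY} and the discussion in \cite{KWW}). Kunduri and Lucietti \cite{KL3} asked whether the two necessary conditions are sufficient. They proposed testing this on extreme black holes, because there the Einstein equations induce a closed system on the horizon.

That system governs the near horizon limit, which is a spacetime metric
\begin{equation}
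\label{eq1.1}
\mathbf g=2dv\left(d\rho+\rho X+\tfrac12\rho^2Y dv\right)+g
\end{equation}
built from a Riemannian metric $g$, a 1-form $X$, and a function $Y$ on a cross-section $M$. The equation $\ric(\mathbf g)=\lambda\mathbf g$ determines $Y$ from $(g,X)$ and reduces to \eqref{eq1.2} below; see \cite{KL}.

\begin{definition}\label{definition1.1}
A \emph{vacuum near horizon geometry} with cosmological constant $\lambda\in\R$ is a closed Riemannian manifold $(M,g)$ together with a 1-form $X$ such that
\begin{equation}
\label{eq1.2}
\ric_X^2:=\ric+\tfrac12\pounds_Xg-\tfrac12X\otimes X=\lambda g .
\end{equation}
It is \emph{static} if $dX=0$, and \emph{rotating} otherwise.
\end{definition}

Static solutions are rigid. Chru\'sciel, Reall, and Tod \cite{CRT} proved that they are Ricci-flat when $\lambda=0$. Bahuaud, Gunasekaran, Kunduri, and Woolgar \cite{BGKW} treated all signs of $\lambda$, and Wylie \cite{Wylie} completed the case $\lambda<0$. In particular, a simply connected static solution with $\lambda\le0$ is Einstein.

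Rotating solutions are also constrained. Dunajski and Lucietti \cite[Theorem 1.1]{DL} proved that $g$ has a nontrivial Killing field whenever $X$ is not exact, and so completed the classification for $\dim M=2$. For $\lambda\ge0$, Khuri, Woolgar, and Wylie \cite{KWW} bounded the first Betti number, and showed that an orientable 3-dimensional cross-section of positive Yamabe type is a spherical space, $\Sp^1\times\Sp^2$, or $\mathbb{RP}^3\#\mathbb{RP}^3$. For $\dim M=4$ and $\lambda=0$, the only simply connected manifolds on which rotating solutions have been found are, to our knowledge, $\Sp^4$ (the Myers--Perry horizon) and the two $\Sp^2$-bundles over $\Sp^2$ \cite{KL3}. Our main result shows that this short list does not reflect any rigidity.

\begin{theorem}\label{theorem1.2}
For each $\theta\in(0,\frac13]$ there is an $N_\theta$ with the following property. Let $N\ge N_\theta$ be an integer having a divisor in $[N^\theta,N^{1-\theta}]$, and let $\lambda\in\R$. Then the connected sum of $N-1$ copies of $\Sp^2\times\Sp^2$ carries a smooth solution $(g,X)$ of \eqref{eq1.2} such that
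\begin{itemize}
\item[(i)] $dX\neq0$, and
\item[(ii)] the identity component of the group of isometries preserving $X$ is a circle.
\end{itemize}
\end{theorem}

The hypothesis holds for all large perfect squares, and in fact for almost all integers. This leads to a classification.

\begin{corollary}\label{corollary1.3}
There is a set of positive integers $k$, of natural density one, for which the following holds for every $\lambda$. A closed simply connected spin 4-manifold with $b_2=2k$ is homeomorphic to the cross-section of a rotating vacuum near horizon geometry with cosmological constant $\lambda$ if and only if its signature is zero.
\end{corollary}

We add several comments.

\begin{enumerate}
\item The main case is $\lambda=0$. For $\lambda>0$, static solutions with $X=0$ on connected sums of $\Sp^2\times\Sp^2$ are provided by the toric Einstein metrics recently found by Li and Sun \cite{LS}, Ozuch \cite{Ozuch}, Broder and Lafuente \cite{BL}, and Chu and Stern \cite{CS}. Our solutions are not toric, and the proof does not use those results.

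\item Infinite families of horizon topologies were already known in higher dimensions \cite{KL3, KL4}. By the results quoted above, six is the lowest spacetime dimension in which the Betti numbers of a cross-section can be unbounded when $\lambda\ge 0$.

\item Part (ii) shows that the theorem of Dunajski and Lucietti is optimal in six dimensions. The examples of \cite{KL3} with a single rotational symmetry begin in eight dimensions.

\item We do not treat every $k$ (prime values of $N$ are missed, for example), nor the non-spin connected sums. We also do not claim that our solutions extend to asymptotically flat black holes. The question of \cite{KL3} is answered here, for almost all simply connected spin candidates, at the level of the horizon equation.
\end{enumerate}

The solutions have a circle action with short orbits, whose orbit space is $\Sp^3$ with $N$ small balls removed. The balls are centred on a lattice in the Clifford torus, and near each of them $g$ is close to a Riemannian Schwarzschild metric. As $N\to\infty$ the lattice behaves like a thin shell of dust, which the rotation of the horizon holds in equilibrium. The limiting solution is explicit.

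Several of the ideas have precedents. Periodic arrays of Schwarzschild metrics appear in \cite{Myers, KN}, and the replacement of dust by a lattice of black holes goes back to \cite{LW}. Lattices on the Clifford torus were used to double minimal surfaces in \cite{KY}, and asymptotically locally flat metrics were glued into collapsing circle fibrations in \cite{Foscolo}. We remove the gauge term by the maximum principle of \cite{FLW}.

Section \ref{section2} puts the equations in a convenient form. Section \ref{section3} constructs the solution with a dust shell and proves that it is nondegenerate. Section \ref{section4} builds approximate solutions, and Section \ref{section5} inverts the linearized equations uniformly in $N$. The theorem and its corollary are proved in Section \ref{section6}. The appendix contains the facts about the Schwarzschild metric needed in Section \ref{section5}.

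\subsection{Conventions} We write $\Delta=\tr\nabla^2$ and $B_gh=(\divergence h-\frac12d\tr h)^\sharp$. A dot denotes a first variation, and $*$ denotes a contraction with uniformly bounded coefficients. The notation $a\lesssim b$ means $a\le Cb$ with $C$ independent of $N$, and $a\approx b$ means $a\lesssim b\lesssim a$. Sums over $t$ or $s$ run over dyadic values.

\section{The near horizon geometry equations with a circle symmetry}
\label{section2}

\noindent Let $K$ be a Killing field of $(M,g)$, let $u$ be a function with $K(u)=0$, and set
\begin{equation}
\label{eq2.1}
X=e^{-2u}K^\flat-2du .
\end{equation}
A direct computation gives $\ric_X^2=E$, where
\begin{equation}
\label{eq2.2}
\begin{split}
E&:=\ric-2\left(\hess u+du^2\right)-\tfrac12e^{-4u}K^\flat\otimes K^\flat,\\
e&:=-\Delta u-2|du|^2-e^{-2u}+\tfrac12e^{-4u}|K|^2 .
\end{split}
\end{equation}
We will solve $E=\lambda g$ together with $e=\lambda$. The second equation is the first integral found in \cite{DL}, in a particular normalization. The contracted Bianchi identity gives, for any such $(g,u,K)$,
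\begin{equation}
\label{eq2.3}
\divergence E+2E(\nabla u,\cdot)-2e\,du-\tfrac12d\left(\tr E+2e\right)=0 .
\end{equation}

\begin{lemma}\label{lemma2.1}
Let $W$ be a vector field orthogonal to $K$. If $E-\lambda g=\frac12\pounds_Wg$ and $e-\lambda=W(u)$, then
\begin{equation}
\label{eq2.4}
\tfrac12\left(\Delta+2\nabla_{\nabla u}\right)|W|^2=|\nabla W|^2+2W(u)^2-\lambda|W|^2-\tfrac12W\left(|W|^2\right).
\end{equation}
If instead $E=0$ and $e=0$, and a variation of $(g,u,K)$ within this class obeys $\dot E=\frac12\pounds_Wg$ and $\dot e=W(u)$, then \eqref{eq2.4} holds without its last two terms.
\end{lemma}

\begin{proof}
Substituting into \eqref{eq2.3}, or into its linearization, we obtain
\[
\Delta W+2\nabla_{\nabla u}W+(\ric-2\hess u)(W)-4W(u)\nabla u=0 .
\]
Now use $\ric-2\hess u=E+2du^2+\frac12e^{-4u}K^\flat\otimes K^\flat$ and take the inner product with $W$.
\end{proof}

From now on $\dim M=4$ and $K=\kappa\partial_\tau$, with $\kappa$ a positive constant. All fields are invariant under translation and reflection of $\tau$. Where $K\ne0$ we write
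\begin{equation}
\label{eq2.5}
g=e^{2U}d\tau^2+g_3,\qquad \varphi=U+2u,\qquad \gamma=e^{2\varphi}g_3,
\end{equation}
and we describe $(g,u)$ by the fields $(\gamma,U,u)$ on the orbit space. Let $E_3$ be the restriction of $E$ to the directions orthogonal to $K$, and let $e_\tau=e^{-2U}E(\partial_\tau,\partial_\tau)$. The formulas for warped products and conformal changes give
\begin{equation}
\label{eq2.6}
\begin{split}
e_\tau&=e^{2\varphi}\left(S_U-\Delta_\gamma U\right),\qquad e=e^{2\varphi}\left(S_u-\Delta_\gamma u\right),\\
E_3+(e_\tau+2e)g_3&=\ric(\gamma)-d\varphi^2-dU^2-2du^2+(S_U+2S_u)\gamma,
\end{split}
\end{equation}
where $S_U=-\frac12\kappa^2e^{-8u}$ and $S_u=\frac12\kappa^2e^{-8u}-e^{-2u-2\varphi}$. The same combinations of the gauge terms $\frac12\pounds_Wg$ and $W(u)$ are $W(U)$, $W(u)$, and $\frac12e^{-2\varphi}\pounds_W\gamma$.

\section{A near horizon geometry with a dust shell}
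\label{section3}

\noindent Let $x,y\in\R/2\pi\mathbb Z$, let $-1<\sigma\le1$, and put $Q=1-\sigma^2$. For constants $L,b,\kappa>0$, $|\beta|<1$, and $c\in\R$, consider
\begin{equation}
\label{eq3.1}
\begin{split}
e^{2u}&=L^2(1+\sigma)(1+\beta\sigma),\qquad \kappa^2e^{2U}=L^2(1-\beta^2)\frac{1+\sigma}{1+\beta\sigma},\\
g_3&=\frac{e^{2u}}{Q}d\sigma^2+8L^2(1+\beta)\frac{1-\sigma}{1+\sigma}(dx+c\,dy)^2+b^2dy^2 .
\end{split}
\end{equation}
The $x$-circle closes smoothly at $\sigma=1$, so these fields are smooth on a solid torus with core $\sigma=1$. Locally they belong to the cohomogeneity-one class studied in \cite{KL2, HI}.

They satisfy $E=0$ and $e=0$. To check this we may take $c=0$. For a function $f(\sigma)$ we have $\Delta f+2\langle du,df\rangle=e^{-2u}(Qf')'$. Hence all the equations except the $\sigma\sigma$ component read
\[
\begin{split}
&(Q(\log g_{xx})')'=0,\qquad (Q(\log g_{yy})')'=0,\\
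&(QU')'=-\tfrac12\kappa^2e^{2U-2u},\qquad (Qu')'=-1+\tfrac12\kappa^2e^{2U-2u}.
\end{split}
\]
Set
\[
a_\pm=\frac1{1\pm\sigma},\qquad a=\frac{\beta}{1+\beta\sigma}.
\]
The four equations follow from $1+(Qa)'=(1-\beta^2)(1+\beta\sigma)^{-2}=\kappa^2e^{2U-2u}$ and the formulas
\begin{equation}
\label{eq3.2}
\begin{aligned}
2u'&=a_++a, &\qquad (\log\gamma_{xx})'&=2a_+-a_-+a,\\
2U'&=a_+-a, &\qquad (\log\gamma_{yy})'&=3a_++a .
\end{aligned}
\end{equation}
By \eqref{eq2.3}, the remaining component of $E$ in a unit frame is a constant multiple of $(Qe^{2u})^{-1}$. It vanishes because it is bounded at the core.

We now cut the solid torus along a level set of $\sigma$ and glue it to a second copy, interchanging $x$ and $y$. The result is $\Sp^3$, and we call the common boundary $\Sigma$. Near $\Sigma$ we use coordinates $(x,y,n)$, where $n$ is the signed $\gamma$-distance from $\Sigma$, positive on the first copy. We impose on $\Sigma$ the conditions
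\begin{equation}
\label{eq3.3}
\partial_nu=0,\qquad \partial_n\log(\gamma_{xx}\gamma_{yy})=0,\qquad \partial_n\gamma_{xy}=0,\qquad \gamma_{xx}=\gamma_{yy},
\end{equation}
which make $\gamma$ and $u$ of class $C^{1,1}$ on $\Sp^3$. We also impose
\begin{equation}
\label{eq3.4}
8\pi^2\sqrt{\det\gamma}\,\gamma^{nn}\partial_nU\big|_{n=0^+}=\pi e^{2U+2u}\big|_{n=0}.
\end{equation}
The left side is the total flux of $\nabla U$ out of $\Sigma$. The right side will be the flux out of the lattice of Schwarzschild metrics.

Take $c=0$ and $L=1$. By \eqref{eq3.2}, the first two conditions in \eqref{eq3.3} are equivalent to
\begin{equation}
\label{eq3.5}
a_-=3a_+,\qquad a=-a_+,
\end{equation}
that is, to $\sigma=\frac12$ and $\beta=-\frac12$. The last condition gives $b^2=\frac43$. Then \eqref{eq3.4} gives $\kappa=\kappa_0:=27/(128\pi)$.

We denote the resulting fields on $\Sp^3$ by $(\gamma_0,U_0,u_0)$, or equivalently by $(g_0,u_0)$. We denote the values of $U_0$ and $u_0$ on $\Sigma$ by $U_*$ and $u_*$, and put $\mu=\frac14e^{2U_*+2u_*}$. The function $U_0$ is Lipschitz, and \eqref{eq3.4} says that
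\begin{equation}
\label{eq3.6}
\Delta_{\gamma_0}U_0=-\tfrac12\kappa_0^2e^{-8u_0}+4\pi\mu\,\delta_\Sigma,
\end{equation}
where $\delta_\Sigma$ is the invariant probability measure on $\Sigma$. The fields are invariant under the torus $T^2$ of translations in $(x,y)$. They are also invariant under the group $D_2$ of order four generated by
\[
(x,y,n)\mapsto(-x,-y,n),\qquad (x,y,n)\mapsto(y,x,-n).
\]
This group fixes the point $(0,0,0)$. It acts on the tangent space there by rotations, and fixes no nonzero vector. Finally we choose a point $o$ on the first core circle.

\begin{lemma}\label{lemma3.1}
Let $v=(\dot g,\dot u)$ be a continuous $T^2\rtimes D_2$-invariant variation of $(g_0,u_0)$ that is smooth on each closed solid torus, and let $\dot\kappa\in\R$. Put $W=e^{2\varphi_0}B_{\gamma_0}\dot\gamma$. Suppose that
\begin{itemize}
\item[(i)] $\dot E=\frac12\pounds_Wg_0$ and $\dot e=W(u_0)$ on each solid torus,
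\item[(ii)] $\dot\gamma$ and $\dot u$ are $C^1$ across $\Sigma$, and
\item[(iii)] the linearization of \eqref{eq3.4} holds, and $\dot u(o)=0$.
\end{itemize}
Then $v=0$ and $\dot\kappa=0$.
\end{lemma}

\begin{proof}
By (ii), $W$ is continuous across $\Sigma$. By symmetry it vanishes on $\Sigma$. Lemma \ref{lemma2.1} and the maximum principle give $W=0$, so $\dot E=0$ and $\dot e=0$.

We work on the first solid torus. We claim that $(v,\dot\kappa)$ is a variation of the parameters in \eqref{eq3.1} plus $\pounds_\xi(g_0,u_0)$, for a smooth radial vector field $\xi$. Let $\ell$ be the $g_3$-distance from the core. By symmetry $\dot g_{\ell x}=\dot g_{\ell y}=0$, and by choice of $\xi$ we can arrange that $\dot g_{\ell\ell}=0$. Put
\[
(f_1,f_2,f_3,f_4)=(u,U,\tfrac12\log g_{xx},\tfrac12\log g_{yy}),\qquad J=e^{2f_1+f_2+f_3+f_4}.
\]
In this paragraph and the next, primes denote $\ell$-derivatives. If $\dot g_{xy}=C(\ell)g_{xx}$, the $xy$ equation is $(Jg_{xx}g_{yy}^{-1}C')'=0$. Smoothness at the core makes $C$ constant, so this component is a variation of $c$.

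The diagonal equations have the form $f_i''+(\log J)'f_i'=s_i(u,U,\kappa)$, with $s_3=0$. Smoothness forces $\dot f_3(0)=0$ and $\dot f_i'(0)=0$. At the core, $e^{2u}=2L^2(1+\beta)$ and $\kappa^2e^{2U}=2L^2(1-\beta)$. So after subtracting a variation of $(L,\beta,b,\kappa)$, put in the same gauge, we may assume that $\dot\kappa=0$ and that every $\dot f_i(0)=0$. Let $m(\ell)$ be the maximum of $\sum|\dot f_i'|$ on $[0,\ell]$. We have $J\approx\ell$, and $f_i'=O(\ell)$ for $i\ne3$. Integrating the linearized equations therefore gives $|\dot f_i'|\lesssim\ell^2m$ for $i\neq3$. The remaining equation is
\[
(Je^{f_3}\dot f_3')'=-Je^{f_3}f_3'\,(2\dot f_1+\dot f_2+\dot f_4)',
\]
and it gives $|\dot f_3'|\lesssim\ell^2m$. Thus $m=0$ near the core, and hence everywhere. This proves the claim.

Let $\dot\sigma$ be the value of $\xi(\sigma)$ on $\Sigma$. By continuity, (ii), and symmetry, the linearizations of \eqref{eq3.3} hold. The first two give the linearization of \eqref{eq3.5}. Since $\partial_\sigma(a_--3a_+)>0$ and $\partial_\beta a>0$, we get $\dot\sigma=\dot\beta=0$. The third gives $\dot c=0$, because $\partial_\sigma\log\gamma_{xx}=-\frac43$ on $\Sigma$. Next, $\dot u(o)=0$ gives $\dot L=0$, and the fourth condition gives $\dot b=0$. When only $\kappa$ varies, the two sides of \eqref{eq3.4} scale as $\kappa^{-1}$ and $\kappa^{-2}$. Hence $\dot\kappa=0$.

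So $v=\pounds_\xi(g_0,u_0)$, where $\xi=\zeta\,\partial_n$ and $\zeta=0$ on $\Sigma$. The equation $W=0$ becomes $\Delta_{\gamma_0}\xi+\ric_{\gamma_0}(\xi)=0$. We take the inner product with $\xi$ and integrate. With primes again denoting $\sigma$-derivatives, we have $(\log\gamma_{\sigma\sigma})'=3a_++a_-+2a$, and $(\gamma_{xx}\gamma_{yy}/\gamma_{\sigma\sigma})^{1/2}$ is a constant multiple of $Q$. Using \eqref{eq3.2}, we obtain
\begin{equation}
\label{eq3.7}
\int_{1/2}^1\left(\zeta'^2+V\zeta^2\right)Q\,d\sigma=0,
\end{equation}
where
\[
2V=\gamma_{\sigma\sigma}\left(\frac{\partial_n^2\gamma_{xx}}{\gamma_{xx}}+\frac{\partial_n^2\gamma_{yy}}{\gamma_{yy}}\right)
=\tfrac12a_-^2+\tfrac12a_+^2-5a_-a_+-2a_-a+2a_+a-2a^2 .
\]
On $[\frac12,1)$ we have $a=-1/(2-\sigma)$ and
\[
\tfrac12Qa_-^2\ge\tfrac32,\quad Qa_-a_+=1,\quad -2Qa_-a\ge2,\quad 2Qa_+a\ge-\tfrac23,\quad 2Qa^2\le\tfrac23 .
\]
Hence $QV\ge-\frac{17}{12}$. On the other hand $\int Q\zeta'^2\ge2\int\zeta^2$, because $\zeta(\frac12)=0$ and $f=\sigma$ is a positive solution of $(Qf')'=-2f$. So \eqref{eq3.7} forces $\zeta=0$.
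\end{proof}

\section{Replacing the dust by a lattice}
\label{section4}

\noindent Fix $\theta\in(0,\frac13]$, and let $N\to\infty$ through the integers having a divisor in $[N^\theta,N^{1-\theta}]$. We can write $N=2pq$ if $N$ is even and $N=pq$ if $N$ is odd, with $\frac12N^\theta\le p\le q$. Let $P\subset T^2=\Sigma$ be the subgroup defined, modulo $2\pi$, by
\[
\begin{cases}
q(x+y)\equiv p(x-y)\equiv0, & N\text{ even},\\[2pt]
\frac{q+p}2x+\frac{q-p}2y\equiv\frac{q-p}2x+\frac{q+p}2y\equiv0, & N\text{ odd}.
\end{cases}
\]
It has $N$ elements and is preserved by $D_2$. It has index at most two in a rectangular lattice whose spacings are comparable to $1/p$ and $1/q$.

\subsection{Weights} Put $\eps=1/N$, $\eta=1/p$, and $\delta=\theta/2$. On $\Sp^3$ let $r=\eps+\dist_{\gamma_0}(\cdot,P)$. Define
\begin{equation}
\label{eq4.1}
\nu(t)=\eps+\eta t+t^2,\qquad \vartheta(t)=(\eps/t)^\delta+t^\delta,\qquad \omega(t)=\frac{\nu(t)}{t^2\vartheta(t)} .
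\end{equation}
When $\vartheta$ and $\omega$ appear without an argument, they are evaluated at $r$. The function $\vartheta$ is bounded, and it is small on the \emph{neck} $\eps\ll r\ll1$. Also $\vartheta\omega\ge1+\eps r^{-2}$.

A ball of radius $t\lesssim1$ about a point of $P$ contains $\approx(1+pt)(1+qt)\approx\nu(t)/\eps$ points of $P$. Distinct points of $P$ are at distance $\gtrsim\eps/\eta\gg\eps$.

\begin{lemma}\label{lemma4.1}
For $\eps\le s\le t\lesssim1$ the following hold.
\begin{itemize}
\item[(i)] $t\,\omega(t)\lesssim\vartheta(t)^2$.
\item[(ii)] $\omega(t)\lesssim(s/t)^\delta\omega(s)$ and $(\vartheta^{1/2}\omega)(t)\lesssim(s/t)^{\delta/2}(\vartheta^{1/2}\omega)(s)$.
\item[(iii)] $\int_s^t\omega(r)\,dr+\int_{\{s\le r\le t\}}\omega^2\,dV\lesssim(\eps/s)^\delta+t^\delta$.
\item[(iv)] If $t\gtrsim r(\bx)$, then $\int_{B(\bx,t)}\omega^2\,dV\lesssim\nu(t)$ and $\int_{B(\bx,t)}\omega\,dV\lesssim t^3\omega(t)$.
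\end{itemize}
\end{lemma}

\begin{proof}
We have $\vartheta\ge\eps^{\delta/2}$, $\eta\le2\eps^{2\delta}$, and $\delta\le\frac16$. Hence $\nu(t)/t=\eps/t+\eta+t\lesssim\vartheta(t)^3$, which is (i). For (ii), use that $\vartheta\approx(\eps/t)^\delta$ and $\nu\approx\eps+\eta t$ when $t\le\sqrt\eps$, while $\vartheta\approx t^\delta$ when $t\ge\sqrt\eps$.

Each point of $\{r\le t\}$ is within distance $2t$ of $\gtrsim\nu(t)/\eps$ points of $P$. So this set has volume $\lesssim t^3/\nu(t)$. The dyadic region $r\approx t$ therefore contributes $\lesssim\nu(t)/(t\vartheta(t)^2)\lesssim\vartheta(t)$ to $\int\omega^2dV$, and $\lesssim t/\vartheta(t)$ to $\int\omega\,dV$. Summing the first bound, and using (i), gives (iii). Summing the second gives $\int_{\{r\le t\}}\omega\,dV\lesssim t/\vartheta(t)$.

Finally, $P$ permutes its $N$ Voronoi cells transitively by isometries. The ball $B(\bx,t)$ lies in $\{r\lesssim t\}$ and meets $\lesssim N\nu(t)$ of the cells. So the integral over the ball is at most $C\nu(t)$ times the integral over $\{r\lesssim t\}$. This gives (iv).
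\end{proof}

For a tensor $T$ on $\Sp^3$ and a weight $w$, let $\|T\|_w$ be the supremum over $\bx$ of $w(\bx)^{-1}$ times the scale-invariant $C^{0,1/2}$ norm of the components of $T$ on $B(\bx,r(\bx)/8)$.

Choose smooth $T^2\rtimes D_2$-invariant fields $\tilde\gamma$ and $\tilde u$ that are bounded in $C^2$ uniformly in $N$ and equal $\gamma_0$ and $u_0$ for $|n|\ge\eps$. They exist because $\gamma_0$ and $u_0$ are $C^{1,1}$. The Green function $G$ of $\Delta_{\tilde\gamma}$ obeys the standard bounds (see \cite{GW})
\[
|G|\lesssim\dist^{-1},\qquad |\nabla G|\lesssim\dist^{-2},\qquad |\nabla_{\bx}\nabla_{\bx'}G|\lesssim\dist^{-3}.
\]

\begin{lemma}\label{lemma4.2}
If $\Delta_{\tilde\gamma}\psi=f+\divergence F$ on $\Sp^3$, with $|f|\le\omega^2$ and $\|F\|_\omega\le1$, then $\|\nabla\psi\|_\omega\lesssim1$.
\end{lemma}

\begin{proof}
Fix $\bx$ and write $r=r(\bx)$. In the Green representation of $\psi$, split $f$ and $F$ into their parts inside and outside $B(\bx,r/2)$. On $B(\bx,r/4)$, the inner parts contribute a function of size $\lesssim r^2\omega^2+r\omega\lesssim r\omega$. By Lemma \ref{lemma4.1}(iv) and (ii), the outer parts contribute a function whose gradient is
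\[
\lesssim\sum_{t\ge r}\left(t^{-2}\nu(t)+\omega(t)\right)\lesssim\sum_{t\ge r}\omega(t)\lesssim\omega(r).
\]
So $\psi$ has oscillation $\lesssim r\omega$ on $B(\bx,r/4)$. The interior $C^{1,1/2}$ estimate completes the proof.
\end{proof}

\subsection{The approximate solution} Near $(0,0,0)\in P$, use the rescaled coordinates
\[
z=\eps^{-1}(c_0x,c_0y,n),\qquad R=|z|,
\]
where $c_0^2$ is the value of $(\gamma_0)_{xx}$ on $\Sigma$. Translate these coordinates to the other points of $P$. Give $\tau$ the period $2\pi\eps$. For $R>\mu$, the fields
\begin{equation}
\label{eq4.2}
\gamma_S=\eps^2\left(dR^2+(R^2-\mu^2)d\Omega^2\right),\qquad U_S=U_*+\tfrac12\log\frac{R-\mu}{R+\mu},\qquad u_S=u_*
\end{equation}
define through \eqref{eq2.5} the Riemannian Schwarzschild metric of mass $\eps\mu e^{-U_*-2u_*}=\frac14\eps e^{U_*}$. The asymptotic length $2\pi\eps e^{U_*}$ of the $\tau$-circle is $8\pi$ times this mass. So the metric extends smoothly to $\R^2\times\Sp^2$, with the circle collapsing at $R=\mu$.

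Let $B_N$ be $\Sp^3$ with the $N$ balls $\{R<\mu\}$ removed. Let $M_N$ be $B_N\times\Sp^1$ with the circles over $\partial B_N$ collapsed, so that $M_N=\partial(B_N\times\mathbb D^2)$. Now $B_N$ is a boundary connected sum of $N-1$ copies of $\Sp^2\times[0,1]$. Hence $B_N\times\mathbb D^2$ is a boundary connected sum of $N-1$ copies of $\Sp^2\times\mathbb D^3$, and
\begin{equation}
\label{eq4.3}
M_N\cong\#(N-1)(\Sp^2\times\Sp^2).
\end{equation}
The group $\mathcal G=O(2)\times(P\rtimes D_2)$ acts on $M_N$. From now on all tensors on $M_N$ are $\mathcal G$-invariant.

Define $\tilde U$ on $\Sp^3$ by requiring that it have the same mean as $U_0$ and that
\begin{equation}
\label{eq4.4}
\Delta_{\tilde\gamma}\tilde U=-\tfrac12c_N\kappa_0^2e^{-8\tilde u}+4\pi\mu\eps\sum_{\bp\in P}\delta_{\bp},
\end{equation}
where the constant $c_N$ makes the right side integrate to zero. We also fix a large constant $R_0$, independent of $N$, as in Lemma \ref{lemmaA.1}. We call the union of the sets $\{R\le R_0\}$ the \emph{interior} of $M_N$, and its complement the \emph{exterior}.

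\begin{lemma}\label{lemma4.3}
There are smooth invariant fields $(g_N,u_N)$ on $M_N$, and numbers $R_N\to\infty$, with the following properties.
\begin{itemize}
\item[(i)] The fields are given by \eqref{eq4.2} for $R\le R_N$. They converge smoothly to $(\gamma_0,U_0,u_0)$ on compact subsets of $\Sp^3\setminus\Sigma$.
\item[(ii)] On the exterior, $\gamma_N^{\pm1}$, $U_N$, and $u_N$ are uniformly bounded, and
\[
\|\partial(\gamma_N,U_N,u_N)\|_{\vartheta^{1/2}\omega}\lesssim1,\qquad \|\gamma_N-\tilde\gamma\|_\vartheta\lesssim1 .
\]
\item[(iii)] With $K=\kappa_0\partial_\tau$, we have $\sup\omega^{-2}(|E|+|e|)\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
The measures $\eps\sum\delta_{\bp}$ converge weakly to $\delta_\Sigma$. Comparing \eqref{eq4.4} with \eqref{eq3.6}, we see that $c_N\to1$ and that $\tilde U\to U_0$ in $L^1$, hence smoothly away from $\Sigma$. Where $r\ge2\eps$, the Green representation and Lemma \ref{lemma4.1}(ii) give
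\begin{equation}
\label{eq4.5}
|\nabla\tilde U|\lesssim1+\eps\sum_{\bp\in P}\dist(\cdot,\bp)^{-2}\lesssim\sum_{t\ge r}t^{-2}\nu(t)\lesssim\vartheta^{1/2}\omega .
\end{equation}
Interior estimates give the corresponding H\"older bound. Integrating \eqref{eq4.5} with the help of Lemma \ref{lemma4.1}(iii), we find that $\tilde U$ is bounded there, and that $|\tilde U-U_*|\lesssim R^{-\delta}+o(1)$ at each fixed $z$ with $R\ge 2$.

In the $z$ coordinates, every subsequential limit of $\tilde U$ therefore solves $\Delta\psi=4\pi\mu\delta_0$ on $\R^3$ and tends to $U_*$ at infinity. Consequently
\[
(\eps^{-2}\tilde\gamma,\tilde U,\tilde u)\to(dz^2,\ U_*-\mu/R,\ u_*)
\]
in $C^2$ on compact subsets of $\R^3\setminus\{0\}$. This limit differs from $(\eps^{-2}\gamma_S,U_S,u_S)$ by $O(R^{-2})$. So if $R_N\to\infty$ slowly enough, then $(\tilde\gamma,\tilde U,\tilde u)$ and \eqref{eq4.2} differ by $O(R_N^{-2})$ in the scale-invariant $C^2$ norm on $R_N\le R\le2R_N$. We interpolate between them on this annulus with a radial cutoff, and use $(\tilde\gamma,\tilde U,\tilde u)$ outside it. This gives (i) and (ii).

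For $R\le R_N$ the metric is Ricci-flat and $u$ is constant. So $|E|+|e|\lesssim1$ there, while $\omega\gtrsim\eps^{-1}R_N^{-2}\to\infty$. On the annulus, $|E|+|e|\lesssim1+\eps^2r^{-4}\lesssim\vartheta\omega^2$. Beyond it, \eqref{eq2.6}, \eqref{eq4.4}, and \eqref{eq4.5} give $|E|+|e|\lesssim1+|d\tilde U|^2\lesssim\vartheta\omega^2$. Now $\vartheta\lesssim R_N^{-\delta}+t^\delta$ on $\{\eps R_N\lesssim r\le t\}$, and the errors tend to zero uniformly on $\{r\ge t\}$ for each fixed $t$. This proves (iii).
\end{proof}

\section{The linearized equations}
\label{section5}

\noindent We extend the norms $\|\cdot\|_w$ to invariant tensors on $M_N$. On the exterior we use their components on $\Sp^3$, with $d\tau$ as an additional coframe element. Near the interior we use fixed charts on the rescaled Schwarzschild manifold, with components taken in $g_N$-orthonormal frames.

Let $\cX$ be the space of invariant $C^{1,1/2}$ pairs $v=(\dot g,\dot u)$. Let $\cY$ be the space of invariant pairs of the same type which have the form $f+\divergence F$. The norms are
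\begin{equation}
\label{eq5.1}
\|v\|_\cX=\sup|v|+\|\nabla v\|_\omega,\qquad
\|\Psi\|_\cY=\inf_{\Psi=f+\divergence F}\left(\sup\omega^{-2}|f|+\|F\|_\omega\right).
\end{equation}
Derivatives here are taken with respect to $g_N$. By Lemma \ref{lemma4.3}(ii), derivatives of components on $\Sp^3$ give equivalent norms on the exterior. Since $r\omega\lesssim1$ and $\psi\divergence F=\divergence(\psi F)-F(\nabla\psi)$, products of tensors define maps $\cX\times\cX\to\cX$ and $\cX\times\cY\to\cY$ that are bounded uniformly in $N$.

Let $\chi$ be a cutoff function of $R/R_0$ that vanishes for $R\le R_0$ and equals $1$ outside the sets $\{R\le2R_0\}$. For $v\in\cX$ define the gauge vector field
\begin{equation}
\label{eq5.2}
W(v)=(1-\chi)\left(B_{g_N}\dot g-2\nabla\dot u\right)+\chi\,e^{2\varphi_N}B_{\gamma_N}\dot\gamma ,
\end{equation}
where $\dot\gamma$ is the first variation of $\gamma$ determined by $v$. The two expressions in \eqref{eq5.2} have the same derivative terms. Their difference has the form $dU_N*v+du_N*v$. By symmetry, $W(v)$ is orthogonal to $\partial_\tau$.

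For $(g,u)=(g_N,u_N)+v$ and $K=\kappa\partial_\tau$, put
\begin{equation}
\label{eq5.3}
\Phi(v,\kappa)=\left(E-\tfrac12\pounds_{W(v)}g,\ e-W(v)(u)\right).
\end{equation}
The difference $\ric(g)-\ric(g_N)$ has the form $\nabla C+C*C$, with $C=g^{-1}*\nabla\dot g$. The other terms in \eqref{eq5.3} have the same structure or are of lower order. So $\Phi$ maps a ball of fixed radius about $(0,\kappa_0)$ in $\cX\times\R$ smoothly into $\cY$, and its derivative is Lipschitz uniformly in $N$. By Lemma \ref{lemma4.3}(iii),
\begin{equation}
\label{eq5.4}
\|\Phi(0,\kappa_0)\|_\cY\to0 .
\end{equation}

Let $\cL$ be the derivative of $\Phi$ at $(0,\kappa_0)$. Its principal part is $-(\frac12\Delta\dot g,\Delta\dot u)$. Let $\cA$ stand for any coefficient with $\|\cA\|_{\vartheta^{1/2}\omega}\lesssim1$. By Lemma \ref{lemma4.3}(ii), the curvature of $g_N$ and the Hessian of $u_N$ have the form $\partial\cA+\cA*\cA$ on the exterior. There, in a global frame on $\Sp^3$, the components of $v$ satisfy
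\begin{equation}
\label{eq5.5}
\begin{split}
\Delta_{\tilde\gamma}v={}&\Lambda\,\cL(v,\dot\kappa)+\divergence\left(\cA*v+(\gamma_N-\tilde\gamma)*\partial v\right)\\
&+\cA*\partial v+\cA*\cA*v+O(1)\dot\kappa ,
\end{split}
\end{equation}
where $\Lambda$ is a matrix that is bounded in the norm of $\cX$.

\begin{proposition}\label{proposition5.1}
For large $N$, the map $(v,\dot\kappa)\mapsto(\cL(v,\dot\kappa),\dot u(o))$ is an isomorphism from $\cX\times\R$ to $\cY\times\R$. Its inverse is bounded uniformly in $N$.
\end{proposition}

\begin{proof}
For fixed $N$, the map is a compact perturbation of an isomorphism, so it is Fredholm of index zero. It is therefore enough to rule out a sequence $N\to\infty$ with
\[
\|v_N\|_\cX+|\dot\kappa_N|=1,\qquad \|\cL(v_N,\dot\kappa_N)\|_\cY+|\dot u_N(o)|\to0 .
\]

\emph{Step 1: two limits.} After passing to a subsequence, $\dot\kappa_N\to\dot\kappa$, and $v_N$ converges in $C^1$ on compact subsets of $\Sp^3\setminus\Sigma$ to a limit $v^0$. This limit is invariant under $T^2\rtimes D_2$, since $P$ becomes dense in $T^2$. It satisfies hypothesis (i) of Lemma \ref{lemma3.1}, and $\dot u^0(o)=0$. The equations are linear ordinary differential equations whose coefficients are smooth up to $\Sigma$. So $v^0$ is smooth on each closed solid torus.

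We may also assume that, after rescaling $g_N$ by $\eps^{-2}$ about a point of $P$, the $v_N$ converge in $C^1$ on compact sets to a bounded pair $v^S$ on the Schwarzschild manifold. At fixed $z$ we have $\eps\omega\to(1+R)^{-2+\delta}$, so $|\nabla v^S|\lesssim R^{-2+\delta}$. The terms of $\cL$ that contain $\kappa$ or $e^{-2u}$ disappear under the rescaling. Hence $v^S$ satisfies the hypotheses of Lemma \ref{lemmaA.1}. In particular it has a limit $v^S_\infty$ at infinity.

\emph{Step 2: matching the values.} Take $R_1$ large and $t$ small. A point of the neck $\{\eps R_1\le r\le t\}$ can be joined to the inner boundary of the neck along a shortest path to $P$. By Lemma \ref{lemma4.1}(iii), the components of $v_N$ change by $\lesssim R_1^{-\delta}+t^\delta$ along this path. It follows that
\begin{equation}
\label{eq5.6}
\limsup_{N\to\infty}\ \sup_{\eps R_1\le r\le t}|v_N-v^S_\infty|\lesssim R_1^{-\delta}+t^\delta .
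\end{equation}
Hence $v^0$ is continuous across $\Sigma$, and equals $v_\infty^S$ there.

\emph{Step 3: matching the fluxes.} Work in the coordinates $(x,y,n)$ on the region $\Omega$ obtained from the slab $|n|\le t$ by removing the $N$ balls $\{R\le R_1\}$. Here $\chi=1$. With $w=B_{\gamma_N}\dot\gamma$, the gauge term in the last equation of \eqref{eq2.6} is $\frac12\pounds_w\gamma_N+d\varphi_N*w$. So the linearizations of the three equations \eqref{eq2.6}, with their gauge terms, each take the form
\begin{equation}
\label{eq5.7}
\partial_iF^i=f+\Psi,\qquad |f|\lesssim\omega^2,\qquad \|\Psi\|_\cY\to0 .
\end{equation}
The three fluxes are
\begin{equation}
\label{eq5.8}
\begin{split}
F^i_\gamma&=\sqrt{\det\gamma}\,\gamma^{ij}\partial_j\dot\gamma+\partial\gamma*\dot\gamma,\\
F^i_U&=\left(\sqrt{\det\gamma}\,\gamma^{ij}\partial_jU\right)^{\textstyle\cdot},\qquad
F^i_u=\left(\sqrt{\det\gamma}\,\gamma^{ij}\partial_ju\right)^{\textstyle\cdot}.
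\end{split}
\end{equation}
It is important that $F_\gamma$ involves no derivatives of $U$.

Integrate \eqref{eq5.7} over $\Omega$. The integral of $f$ is $\lesssim R_1^{-\delta}+t^\delta$ by Lemma \ref{lemma4.1}(iii). The contribution of $\Psi$ tends to zero for fixed $R_1$ and $t$. The $N$ inner spheres carry equal fluxes, and $N\eps=1$. So their total flux converges to the flux of $v^S$ through the sphere $R=R_1$, computed in the $z$ coordinates. The flux through $n=\pm t$ converges to that of $v^0$.

Now let $R_1\to\infty$ and $t\to0$, and apply Lemma \ref{lemmaA.1}(ii). We find that $F^n_\gamma$ and $F^n_u$ have no jump across $\Sigma$. Since $\partial\gamma_0$, $\partial u_0$, and $v^0$ are continuous, this says that $\dot\gamma^0$ and $\dot u^0$ are $C^1$ across $\Sigma$. For $F_U$, the symmetry between the two sides gives
\[
8\pi^2F^n_U\big|_{n=0^+}=4\pi\mu\left(2\dot U^0+2\dot u^0\right)\big|_{n=0},
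\]
which is the linearization of \eqref{eq3.4}.

\emph{Step 4: the contradiction.} Lemma \ref{lemma3.1} now gives $v^0=0$ and $\dot\kappa=0$. Then $v^S_\infty=0$, and Lemma \ref{lemmaA.1}(iii) gives $v^S=0$. Together with \eqref{eq5.6}, this shows that $\sup|v_N|\to0$. By interior estimates, $\|\nabla v_N\|_\omega\to0$ on $\{r\le\eps R_1\}$ and on $\{r\ge t\}$, for any fixed $R_1$ and $t$.

It remains to control the gradient on the neck. Consider the terms after the first on the right side of \eqref{eq5.5}. Each of them contains a factor $\cA$ or $\gamma_N-\tilde\gamma$, or is bounded. So their $\cY$-norm on the neck is $\lesssim\sup\vartheta^{1/2}\lesssim R_1^{-\delta/2}+t^{\delta/2}$. Off the neck they tend to zero, as do the commutator terms produced by $\chi$. Lemma \ref{lemma4.2}, applied to the components of $\chi v_N$, gives
\[
\limsup_{N\to\infty}\|\nabla(\chi v_N)\|_\omega\lesssim R_1^{-\delta/2}+t^{\delta/2}.
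\]
Since $R_1$ and $t$ are arbitrary, $\|v_N\|_\cX+|\dot\kappa_N|\to0$. This contradicts the normalization.
\end{proof}

\section{Rotating horizons on connected sums: Proof of Theorem \ref{theorem1.2}}
\label{section6}

\begin{proof}[Proof of Theorem \ref{theorem1.2}]
We begin with $\lambda=0$. We use \eqref{eq5.4}, Proposition \ref{proposition5.1}, and the uniform Lipschitz bound on the derivative of $\Phi$. For large $N$, the contraction mapping theorem gives $(v,\kappa)$ with
\[
\Phi(v,\kappa)=0,\qquad \dot u(o)=0,\qquad \|v\|_\cX+|\kappa-\kappa_0|\to0 .
\]
The equation $\Phi=0$ is a quasilinear system with smooth coefficients. It is elliptic because $\sup|v|$ is small. Hence the $C^{1,1/2}$ solution $v$ is smooth.

Lemma \ref{lemma2.1} applies to $W=W(v)$. By the strong maximum principle, $|W|$ is constant, and then \eqref{eq2.4} gives $\nabla W=0$. The Euler characteristic of $M_N$ is $2N$, so $W=0$. Thus $E=0$, and the 1-form \eqref{eq2.1} solves \eqref{eq1.2} with $\lambda=0$ on the manifold \eqref{eq4.3}.

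Now fix $N$. The linearization at this solution is invertible. So for small $|\lambda|$ the equations $\Phi(v,\kappa)=(\lambda g,\lambda)$ and $\dot u(o)=0$ have a smooth solution, which depends continuously on $\lambda$ in $\cX\times\R$. In particular $\sup|W|\to0$ as $\lambda\to0$. Multiplying \eqref{eq2.4} by $e^{2u}$ and integrating gives
\[
\int|\nabla W|^2e^{2u}dV\le|\lambda|\int|W|^2e^{2u}dV+\sup|W|\int|W||\nabla W|e^{2u}dV .
\]
There are no nonzero parallel vector fields, so $\int|W|^2\le C(N)\int|\nabla W|^2$. Hence $W=0$ for small $|\lambda|$. Multiplying $g$ by a constant, with the 1-form $X$ fixed, then produces every nonzero value of $\lambda$.

To prove (i), suppose that $dX=0$. Since $M_N$ is simply connected, $X$ is then exact. This is impossible, because \eqref{eq2.1} has nonzero integral over a free orbit of $K$.

To prove (ii), we choose $|\lambda|$ above so small, for each $N$, that $\|v\|_\cX\to0$ still holds. The function $\Gamma=e^{2u}$ solves $\divergence(\Gamma X+d\Gamma)=0$, and positive solutions of this equation are unique up to scale \cite[Lemma 2.2]{DL}. So an isometry that preserves $X$ preserves $u$, and hence $K$. The circle generated by $K$ is therefore central in the identity component $H$ of the group of such isometries. By \eqref{eq2.5}, $H/\Sp^1$ acts effectively and isometrically on $(B_N,g_3)$. Being connected, it preserves each boundary sphere.

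Suppose that $H\neq\Sp^1$ along a sequence $N\to\infty$, and choose involutions $j_N\in H/\Sp^1$. The spaces $(B_N,g_3)$ converge in the Gromov--Hausdorff sense to $(\Sp^3,e^{-2\varphi_0}\gamma_0)$. By elliptic regularity the convergence is smooth away from $\Sigma$. The boundary spheres shrink to points and become dense in $\Sigma$. So a subsequence of the $j_N$ converges to an isometry that fixes $\Sigma$ pointwise. This isometry cannot exchange the two solid tori, whose meridians differ, so it is the identity.

For large $N$, the midpoint of the short geodesic from $o$ to $j_N(o)$ is then fixed by $j_N$. The differential of $j_N$ there has the eigenvalue $-1$. So $j_N$ moves some nearby point by a distance bounded away from zero, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary1.3}]
Consider the set of $k=N-1$ to which Theorem \ref{theorem1.2} applies for some $\theta$. Suppose that $N>1$ has no divisor in $[N^\theta,N^{1-\theta}]$. Then $N$ has a prime factor greater than $N^{1-\theta}$. Otherwise all its prime factors would be less than $N^\theta$, and some partial product of them would lie in $[N^\theta,N^{2\theta}]$. By Chebyshev's bound on the number of primes, the number of such $N\le T$ is at most
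\[
\sum_{1\le j\le T^\theta}\frac{CT}{j\log T}\le C(\theta+o(1))T ,
\]
with $C$ an absolute constant. Since $\theta$ is arbitrary, our set has density one.

A closed simply connected spin 4-manifold with $b_2=2k$ and signature zero is homeomorphic to $\#k(\Sp^2\times\Sp^2)$ by Freedman's theorem \cite{Freedman}. This gives one implication. Conversely, a rotating solution has a nontrivial Killing field \cite[Theorem 1.1]{DL}, so its cross-section admits a nontrivial smooth circle action. A closed connected spin manifold with such an action has vanishing $\hat A$-genus \cite{AH}. In dimension four this means that the signature is zero.
\end{proof}

\appendix

\section{Static perturbations of the Schwarzschild metric}

\noindent Let $g$ be the Schwarzschild metric \eqref{eq4.2} on $\R^2\times\Sp^2$, with $\eps=1$ and $u$ constant. Let $W(v)$ be given by \eqref{eq5.2} on this background. We write $O_*(R^s)$ for a quantity whose derivatives of order $j$ are $O(R^{s-j})$ for all $j\ge0$. Recall that $0<\delta\le\frac16$.

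\begin{lemma}\label{lemmaA.1}
The following holds if $R_0$ is large enough. Let $v=(h,\dot u)$ be bounded and $O(2)\times D_2$-invariant, with $|\nabla v|\lesssim R^{-2+\delta}$. Suppose that
\begin{equation}
\label{eqA.1}
\ric'(h)-2\hess\dot u=\tfrac12\pounds_{W(v)}g,\qquad\Delta\dot u=0,
\end{equation}
where $\ric'$ is the linearized Ricci tensor. Then:
\begin{itemize}
\item[(i)] $v$ has a limit $v_\infty$ at infinity, $\dot u$ is constant, $W(v)=0$, and $\ric'(h)=0$.
\item[(ii)] As $R\to\infty$, the fluxes of $F_\gamma$ and $F_u$ through the sphere of radius $R$ tend to zero, and the flux of $F_U$ tends to $4\pi\mu(2\dot U_\infty+2\dot u)$.
\item[(iii)] If $v_\infty=0$, then $v=0$.
\end{itemize}
\end{lemma}

\begin{proof}
The gradient bound and elliptic estimates give $v=v_\infty+O_*(R^{-1+\delta})$ in the $z$ coordinates. By the maximum principle, $\dot u$ is constant. The linearized Bianchi identity then gives $\Delta W=0$. Since $W\to0$ at infinity, $W=0$. This proves (i), and shows that $F_u=0$.

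For large $R$ we have $\ric'_\gamma(\dot\gamma)=dU*d\dot U$, $B_\gamma\dot\gamma=0$, and $\gamma=dz^2+O_*(R^{-2})$. So the flat Laplacian of $\dot\gamma$ is $O_*(R^{-4+\delta})$, and
\[
\dot\gamma=\dot\gamma_\infty+A/R+O_*(R^{-2+\delta})
\]
for a constant symmetric matrix $A$. The leading term of $B_\gamma\dot\gamma=0$ gives $A=\frac12(\tr A)I$, so $A=0$. Hence $F_\gamma=O(R^{-3+\delta})$, and its flux tends to zero.

Next let $h_0$ be the average of $h$ over $SO(3)$. Subtract a multiple $cg$ so that the variation of the area radius vanishes at $R=\mu$. The remaining variation of the area radius is then removed by $\pounds_\xi g$, for a smooth radial field $\xi=O(R)$. By the linearized Birkhoff theorem, what is left is a variation of the mass at fixed area radius plus a rescaling of $\tau$. The first is unbounded at $R=\mu$, and the second changes the cone angle there. So both vanish, and
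\begin{equation}
\label{eqA.2}
h_0=cg+\pounds_\xi g .
\end{equation}
Since $\xi(U)=O(R^{-1})$, we have $c=2\dot U_\infty$. The flux of $\nabla U$ with respect to $\gamma$ is $\oint e^{2u}\langle\nabla e^U,\mathbf n\rangle\,dA_{g_3}=4\pi\mu$, where $\mathbf n$ is the unit normal. Its variation depends only on $h_0$ and $\dot u$. It is unaffected by $\pounds_\xi g$, because the flux is conserved. The terms $cg$ and $\dot u$ change its logarithm by $c+2\dot u$. This proves (ii).

For (iii) we have $\dot u=0$ and $h=O_*(R^{-1+\delta})$. The equations are $O(3)$-equivariant, so we may assume that $h$ is a sum of tensor harmonics of a single degree $l$ and a single parity. The degree $l=1$ does not occur, because $D_2$ fixes no vector. We claim that $h=\pounds_\xi g$ for a smooth invariant vector field $\xi=O_*(R^\delta)$. For $l=0$ this follows from \eqref{eqA.2}, since $c=0$.

For $l\ge2$ we use the reduction of Regge and Wheeler \cite{RW}. For perturbations invariant under translation and reflection of $\tau$, it is the same in either signature. The vector field $\xi$ that puts $h$ in their gauge is an algebraic expression in the components of $h$ and their first derivatives on the factor $\R^2$. So it is smooth, invariant, and $O_*(R^\delta)$. Normalize $U_*=u_*=0$ by constant rescalings, put $f=(R-\mu)/(R+\mu)$, and let $Y$ be a spherical harmonic of degree $l$.

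In odd parity, the reduced perturbation is the symmetric product of $h_1(R)\,dR$ with $\star dY$, and it satisfies $(fh_1)'=0$. It is bounded at $R=\mu$ only if $h_1=0$. In even parity, the field equations bring the reduced perturbation to the form
\[
Y\left(-fH\,d\tau^2+f^{-1}H\,dR^2+(R+\mu)^2k\,d\Omega^2\right),
\]
where
\[
\left((R^2-\mu^2)H'\right)'=\left(l(l+1)+\frac{4\mu^2}{R^2-\mu^2}\right)H,\qquad k'=H'+\frac{2\mu H}{R^2-\mu^2}.
\]
The exponents at $R=\mu$ are $\pm1$, so the bounded function $H$ vanishes there. It also tends to zero at infinity. By the maximum principle $H=0$. Then $k$ is constant, and so $k=0$. This proves the claim.

The equation $W(\pounds_\xi g,0)=0$ has the form
\begin{equation}
\label{eqA.3}
\Delta\xi+\chi\,dU*\nabla\xi=0 .
\end{equation}
So the flat Laplacian of the components of $\xi$ is $O_*(R^{-3+\delta})$, and $\xi$ equals a constant vector plus $O_*(R^{-1+\delta})$. The constant vector is $D_2$-invariant, so it is zero. We may therefore take the inner product of \eqref{eqA.3} with $\xi$ and integrate by parts. Hardy's inequality on $\{R\ge R_0\}$ gives
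\[
\int|\nabla\xi|^2\le C\int_{R\ge R_0}R^{-2}|\xi||\nabla\xi|\le\frac{C'}{R_0}\int|\nabla\xi|^2,
\]
with $C'$ independent of $R_0$. If $R_0>C'$, then $\xi$ is parallel, and so $h=0$.
\end{proof}

\end{document}
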